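\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{itemsep=0pt,topsep=2pt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\title{Root graded groups of odd dihedral type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
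Projecting the root system $A_{n-1}$ to its Coxeter plane turns the elementary group $\mathrm E_n(R)$ of an associative ring $R$ into a group graded by the dihedral root system $I_2(n)$. We prove a converse for all odd $n\ge7$. An $I_2(n)$-grading is the folding of an $A_{n-1}$-grading if and only if its root groups are generated by subgroups which are indexed by vectors in the plane and satisfy crystallographic commutator relations. It is then coordinatised by $R^{(n-1)/2}$. No assumption is made on the set of vectors, on the characteristic or on stability. For even $n$ there are exceptions: Chevalley groups of type $E_8$ have such gradings of types $I_2(10)$ and $I_2(18)$ which are not foldings of any grading by a crystallographic root system.
\end{abstract}

\section{Introduction}

By a theorem of Tits and Weiss, Moufang $n$-gons exist only for $n\in\{3,4,6,8\}$ (see \cite{TW}). In other words, these are the only values of $n\ge 3$ for which there is an RGD-system of type $I_2(n)$. The root graded groups of Shi \cite{Shi} and Wiedemann \cite{Wie} generalise RGD-systems in the way that rings generalise division rings, and for them the restriction on $n$ disappears. Indeed, a root system with Coxeter number $n$ can be folded onto $I_2(n)$, and its Chevalley groups can be folded with it. The question which takes the place of the Tits--Weiss theorem is whether foldings account for all gradings by non-crystallographic root systems.

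In rank at least $3$ the answer is known. The irreducible crystallographic types are coordinatised in \cite{Shi,Wie,Vor}, and Berg and Wiedemann \cite{BW} show that all gradings of types $H_3$ and $H_4$ are foldings of gradings of types $D_6$ and $E_8$. What remains is the infinite family $I_2(n)$. Its gradings with an additional stability property correspond to the Tits polygons of M\"uhlherr and Weiss \cite{MW19,MW22}. For $n=5$, these authors prove in \cite{MW24} that a sufficiently thick Tits pentagon is obtained by folding from an associative ring of stable range~$1$. We know of no classification result for any odd $n\ge7$ beyond the non-existence of Moufang polygons and its variants.

In this paper, we treat all odd $n\ge7$ under one hypothesis, the existence of a \emph{crystallographic refinement} (Definition~\ref{def:ref}). This means that each root group is generated by subgroups $V_\omega$, where $\omega$ runs through the positive multiples of the root, such that $[V_\omega,V_{\omega'}]$ lies in the group generated by the $V_{p\omega+q\omega'}$ with $p,q\in\Z_{>0}$. The hypothesis is modelled on the Chevalley commutator formula. It is the counterpart of the crystallographic condition in \cite{Wie} and of the $GH_\ell$-commutator relations in \cite[Appendix~A]{BW}, and it is akin to Tits' passage from root ray data to root data \cite{Tits}. We do not prescribe which lengths occur, or how many. Nor do we ask that the root groups be abelian or that Weyl elements respect the refinement.

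Our main result, Theorem~\ref{thm:main}, states that for odd $n\ge7$, an $I_2(n)$-grading has a crystallographic refinement if and only if it is the folding of an $A_{n-1}$-grading, and that this $A_{n-1}$-grading is unique. Hence the group is a quotient of the Steinberg group $\mathrm{St}_n(R)$ of an associative ring $R$, and its root groups are coordinatised by $R^{(n-1)/2}$ (Corollary~\ref{cor:ring}). Every non-zero ring occurs. We also show that the folding principle fails for even $n$: the groups $E_8(\mathbb F_p)$ have gradings of types $I_2(10)$ and $I_2(18)$ with crystallographic refinements which are not foldings of gradings by crystallographic root systems (Theorem~\ref{thm:E8}).

We have not been able to decide whether a refinement exists automatically for odd $n\ge7$, so in contrast to \cite{BW} our classification is conditional. We do not classify the gradings for even $n$.

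The blueprint technique of \cite{Wie,BW} needs rank at least $3$, and we replace it by the arithmetic of regular polygons. A non-trivial commutator determines a triangle whose sides are parallel to roots, and a non-trivial double commutator determines a quadrangle with the same property for its sides and diagonals. For odd $n$, such a quadrangle is degenerate or inscribed in a circle. This is a form of Heineken's theorem \cite{Hei} that no three diagonals of a regular polygon with an odd number of vertices meet in an interior point. (For even $n$, see \cite{PR}.) Most of our work goes into excluding the degenerate quadrangles by means of Weyl elements. After that, all triangles fit into one regular $n$-gon, whose oriented chords are the roots of $A_{n-1}$.

The plan of the paper is the following. Section~\ref{sec:prelim} contains the arithmetic lemmas and Section~\ref{sec:rgg} the definitions. Foldings and the examples of type $E_8$ are the subject of Section~\ref{sec:fold}. In Sections~\ref{sec:weyl} and~\ref{sec:double} we study Weyl elements and double commutators. We deduce in Section~\ref{sec:abelian} that the root groups are abelian and split them into $(n-1)/2$ factors in Section~\ref{sec:dec}. The main theorem is proved in Section~\ref{sec:main}.

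\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Rings are associative and have an identity. In a group, we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, so that
\[ [g_1g_2,h]=[g_1,h]^{g_2}[g_2,h]\quad\text{and}\quad [g,h_1h_2]=[g,h_2][g,h_1]^{h_2}. \]
\end{convention}

\begin{notation}\label{not:plane}
Let $n\ge3$, $\zeta=\exp(\pi\I/n)$ and $\ep=\zeta^2$. The root system $I_2(n)$ consists of the powers of $\zeta$ in the Euclidean plane $\C$. We call $\R_{>0}\zeta^j$ the \emph{ray $j$} and denote by $\Omega$ the union of the $2n$ rays. A vector on ray $j$ has \emph{direction} $j\in\Z/n\Z$. The reflection along $\zeta^i$ sends ray $j$ to ray $2i+n-j$.

We write $\|j\|$ for the distance from $j$ to $n\Z$. For $j\ne0$ in $\Z/n\Z$ we put $c_j=\cot(j\pi/n)$, so that the vectors of direction $j$ are the non-zero real multiples of $c_j+\I$. For distinct $a,b\in\Z/n\Z$, the \emph{chord}
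\[ \beta_{ab}=\I\,(\ep^a-\ep^b)=2\sin\bigl((b-a)\pi/n\bigr)\,\zeta^{a+b} \]
lies in $\Omega$ and has direction $a+b$.

A \emph{triangle} is a triple $(\xi,\eta,\xi+\eta)$ of vectors in $\Omega$ with three different directions. The \emph{level} of one of its sides is $\|i-j\|$, where $i,j$ are the directions of the other two sides.
\end{notation}

In the remainder of this section, $n$ is odd. Then $\Q(\ep)$ has an automorphism $\sigma$ with $\sigma(\ep)=\ep^2$. Comparing an equation with its image under $\sigma$ is a well-known device (see, for instance, \cite{BS}).

\begin{lemma}\label{lem:cot}
Let $i\ne j$ and suppose that $c_i-c_j=r(c_k-c_l)$ with $r\in\Q$. Then $\{k,l\}=\{i,j\}$ or $\{k,l\}=\{-i,-j\}$ in $\Z/n\Z$.
\end{lemma}
\begin{proof}
Since $\I c_j=(1+\ep^j)/(1-\ep^j)$, applying $\sigma$ shows that the equation remains true when all indices are doubled. We have
\[ c_{2i}-c_{2j}=\frac{c_i-c_j}2\Bigl(1+\frac1{c_ic_j}\Bigr)\quad\text{and}\quad c_{2i}c_{2j}=\frac{(c_i^2-1)(c_j^2-1)}{4c_ic_j}. \]
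The first formula gives $c_ic_j=c_kc_l$. The same reasoning for the doubled equation gives $c_{2i}c_{2j}=c_{2k}c_{2l}$, so $c_i^2+c_j^2=c_k^2+c_l^2$ by the second formula. Thus $\{c_k,c_l\}=\pm\{c_i,c_j\}$.
\end{proof}

The next statement is also contained in the results of Gardner and Gritzmann on rational cross ratios \cite{GG}.

\begin{lemma}\label{lem:three}
The vectors of $\Omega$ in a two-dimensional $\Q$-subspace of $\C$ have at most three different directions.
\end{lemma}
\begin{proof}
Otherwise we may assume, after a rotation, that four directions $0,i,j,k$ occur. After scaling by rational numbers, the vectors of directions $i,j,k$ have the same imaginary part. Their differences are real and hence $\Q$-proportional. So $c_i-c_j\in\Q(c_k-c_j)$, and \ref{lem:cot} yields $i=k$.
\end{proof}

\begin{lemma}\label{lem:quad}
Suppose that $\xi$, $\eta$, $\xi+\eta$, $\gamma$, $\xi+\eta+\gamma$, $\eta+\gamma$ lie in $\Omega$ and have six different directions $i,j,d,k,l,t$, respectively. Then $i+k=j+l=d+t$.
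\end{lemma}
\begin{proof}
Put $I=\ep^{-i}$, so that $\bar\xi=I\xi$, and define $J,D,K,L,T$ likewise. With $\nu=\xi+\eta$, complex conjugation of the three sums gives
\[ (J-I)\eta=(D-I)\nu,\quad (D-L)\nu=(L-K)\gamma,\quad (K-T)\gamma=(T-J)\eta. \]
Multiplying these equations, we get $\prod(1-a_r)=\prod(1-b_r)\ne0$ for the triples $a=(I/D,L/K,T/J)$ and $b=(I/J,L/D,T/K)$. Applying $\sigma$ and dividing, we obtain $\prod(1+a_r)=\prod(1+b_r)$. Moreover, $\prod a_r=\prod b_r$. Hence the monic cubics with zeros $a$ and $b$ agree at $0$, $1$ and $-1$, so $a$ is a permutation of $b$. As the six directions are different, this forces $I/D=T/K$ and $L/K=I/J$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $(\nu_{r-1},\gamma_r,\nu_r)$ be triangles for $r=1,2,3$. Suppose that each of $\nu_1,\nu_2$ has the same level in the two triangles in which it occurs. Then $\nu_0,\gamma_1,\gamma_2,\gamma_3$ are linearly independent over $\Q$, or a non-empty subfamily of them has sum zero.
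\end{lemma}
\begin{proof}
Since $n$ is odd, we can write $\nu_0=\kappa\beta_{ab}$ where $\kappa\in\R$ and $\|a-b\|$ is the level of $\nu_0$ in the first triangle. Let $k,l$ be the directions of $\gamma_1,\nu_1$. Together with $\nu_0$ they determine $\gamma_1$, and $k-l=\pm(b-a)$. According to the sign, $\gamma_1=\kappa\beta_{bc}$ with $c=k-b$ or $\gamma_1=\kappa\beta_{ca}$ with $c=k-a$. Then $\nu_1$ is $\kappa\beta_{ac}$ with level $\|a-c\|$ or $\kappa\beta_{cb}$ with level $\|c-b\|$, and we can repeat the argument. Thus the four vectors are $\kappa\beta_{a_0a_1},\dots,\kappa\beta_{a_3a_4}$ in some order.

If two of the $a_r$ coincide, a subfamily has sum zero. Otherwise, a linear relation gives rational numbers $q_r$, not all zero, with $\sum q_r\ep^{sa_r}=0$ for $s=0,1$. By $\sigma$ and complex conjugation, this holds for $-2\le s\le2$, which contradicts Vandermonde's determinant formula.
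\end{proof}

\section{Root graded groups}\label{sec:rgg}

\begin{definition}[{\cite[2.5.2]{Wie}, \cite[Section~3]{BW}}]\label{def:rgg}
Let $\Phi$ be a finite reduced root system. A \emph{$\Phi$-grading} of a group $G$ is a family $(U_\alpha)_{\alpha\in\Phi}$ of non-trivial subgroups with the following properties.
\begin{enumerate}[(i)]
\item The groups $U_\alpha$ generate $G$.
\item For non-proportional $\alpha,\beta$, the group $[U_\alpha,U_\beta]$ lies in the group generated by the $U_\gamma$ with $\gamma\in\R_{>0}\alpha+\R_{>0}\beta$.
\item Each root $\alpha$ has a \emph{Weyl element}: some $w\in U_{-\alpha}U_\alpha U_{-\alpha}$ permutes the root groups, by conjugation, as the reflection along $\alpha$ permutes $\Phi$.
\item If $\Pi$ is a positive system and $\alpha\in\Pi$, then $U_{-\alpha}\cap\gen{U_\beta\mid\beta\in\Pi}=1$.
\end{enumerate}
In view of (iii), it is enough to check (iv) for one positive system.
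\end{definition}

For $\Phi=I_2(n)$ we abbreviate $U_{\zeta^i}$ to $U_i$ and put $U_{[p,q]}=\gen{U_p,\dots,U_q}$.

\begin{rem}\label{rem:unique}
Let $0<q-p<n$. By (ii) and (iv), $U_{[p,q]}$ is the semidirect product of $U_p$ with $U_{[p+1,q]}$, and also of $U_q$ with $U_{[p,q-1]}$. So each of its elements is uniquely a product $u_p\cdots u_q$ of \emph{components} $u_i\in U_i$.

Further, if a product of at most three elements from root groups of different directions is trivial, then so is each factor. This follows from (iv), since a line through $0$ separates one of the roots from the others.
\end{rem}

The following argument is standard in the theory of Moufang polygons; compare \cite[Chapter~6]{TW}.

\begin{lemma}\label{lem:weyl}
Let $w=abc$ be a Weyl element with $b\in U_0$ and $a,c\in U_n$. Let $0<j<n$ and let $u\in U_j$ commute with $U_n$. Then $u^b\in u^wU_{[n-j+1,n-1]}$. If $u\ne1$, then $j\ge n/2$.
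\end{lemma}
\begin{proof}
We have $u^b=(u^w)^{c^{-1}}$ and $u^w\in U_{n-j}$, which gives the first claim. The second follows because $u^b\in U_{[1,j]}$.
\end{proof}

\begin{definition}\label{def:ref}
A \emph{crystallographic refinement} of an $I_2(n)$-grading $(U_i)$ is a family $(V_\omega)_{\omega\in\Omega}$ of possibly trivial subgroups such that $U_i$ is generated by the $V_\omega$ with $\omega$ on ray $i$, and
\[ [V_\omega,V_{\omega'}]\le\gen{V_{p\omega+q\omega'}\mid p,q\in\Z_{>0},\ p\omega+q\omega'\in\Omega} \]
whenever $\omega,\omega'$ have different directions.
\end{definition}

\begin{rem}
Nothing is gained by allowing weights in a larger space. Let the Weyl group $W$ of $I_2(n)$ act linearly on a real vector space, and let $\Psi_i$ be subsets which it permutes like the rays. Suppose that the reflection along $\zeta^i$ negates each element of $\Psi_i$ and that a linear form $\lambda$ is positive on $\Psi_1\cup\dots\cup\Psi_n$. Put $\rho=\zeta+\dots+\zeta^n$. The linear map $\alpha\mapsto\sum_{w\in W}\lambda(w\alpha)\,w^{-1}\rho$ is $W$-equivariant, so it sends $\alpha\in\Psi_i$ into $\R\zeta^i$. The inner product of the image with $\zeta^i$ is a sum of positive terms. Hence subgroups indexed by the $\Psi_i$, with relations as in~\ref{def:ref}, yield a crystallographic refinement.
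\end{rem}

\section{Foldings}\label{sec:fold}

Let $Y$ be an irreducible root system with Coxeter number $n$, and split a root base into two sets $\Delta_1,\Delta_2$ of pairwise orthogonal roots. Let $s_r$ be the product of the reflections along $\Delta_r$. We use the classical properties of the \emph{Coxeter plane} (\cite{Ste}, \cite[3.17, 3.18]{Hum}). It can be identified with $\C$ in such a way that $\gen{s_1,s_2}$ acts as the Weyl group of $I_2(n)$ and the orthogonal projection $\varpi$ sends $Y$ into $\Omega$. The roots sent to rays $1$ and $n$ are those of $\Delta_1$ and $\Delta_2$. If $Y$ is simply laced, the lengths of their images form a Perron--Frobenius eigenvector of the Dynkin diagram. For $Y=A_{n-1}$, with coordinates indexed by $\Z/n\Z$, we may take $\varpi(e_a-e_b)=\beta_{ab}$.

\begin{definition}
Let $Y$ be a root system all of whose components have Coxeter number $n$, and define $\varpi$ on each component as above. The \emph{folding} of a $Y$-grading $(X_\alpha)_{\alpha\in Y}$ is the family of groups $U_i=\gen{X_\alpha\mid\varpi(\alpha)\in\R_{>0}\zeta^i}$.
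\end{definition}

For $Y=A_4$ this is the folding of \cite{MW24,BW}. The underlying embeddings of Coxeter groups are studied in \cite{Muh}.

\begin{lemma}\label{lem:ex}
Let $G=\mathrm E_n(R)$ for a ring $R\ne0$ and $\Phi=Y=A_{n-1}$, or let $G$ be the Chevalley group of type $\Phi=E_8$ over a field and $Y\subseteq\Phi$ an irreducible subsystem with Coxeter number $n\ge3$. Let $X_\alpha$ be the usual root groups and $\varpi$ the projection to the Coxeter plane of $Y$. If $\varpi(\Phi)\subseteq\Omega\cup\{0\}$, then the groups $V_\omega=\gen{X_\alpha\mid\alpha\in\Phi,\ \varpi(\alpha)=\omega}$ are a crystallographic refinement of an $I_2(n)$-grading of $G$.
\end{lemma}
\begin{proof}
The commutator relations follow from the Chevalley commutator formula and the linearity of $\varpi$. The product of the standard Weyl elements of the pairwise orthogonal roots of $Y$ over a ray is a Weyl element for that ray. The groups $U_{[1,n]}$ and $U_{[n+1,2n]}$ lie in opposite unipotent subgroups, which gives (iv). Finally, let $\varpi(\alpha)=0$. The roots at an angle of $\pi/3$ to $\alpha$ span the whole space, so one of them, say $\beta$, has $\varpi(\beta)\ne0$. Then $X_\alpha=[X_\beta,X_{\alpha-\beta}]$, which gives (i).
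\end{proof}

\begin{theorem}\label{thm:E8}
Let $n\in\{10,18\}$. For every field $K$, the group $E_8(K)$ has an $I_2(n)$-grading with a crystallographic refinement. For $K=\mathbb F_p$ with $p$ prime, it is not the folding of a grading by any crystallographic root system.
\end{theorem}
\begin{proof}
Number the simple roots $\alpha_1,\dots,\alpha_8$ as in Bourbaki's tables and put $\Delta_2=\{\alpha_2,\alpha_3,\alpha_5,\alpha_7\}$. Let $\Delta_1=\{\alpha_1,\alpha_4,\alpha_6\}$ and $Y=E_7$ if $n=18$, and let $\Delta_1=\{\alpha_4,\alpha_6\}$ and $Y=D_6$ if $n=10$. The highest roots $\gamma$ of $E_8$ and $\gamma'$ of $E_7$ are orthogonal to $E_7$ and $D_6$, respectively. Their odd coefficients are those of $\alpha_2,\alpha_5,\alpha_7$ and of $\alpha_3,\alpha_5,\alpha_7$. Hence we have three families of $16$ roots
\[ \tfrac12(\pm\alpha_2\pm\alpha_5\pm\alpha_7\pm\gamma),\quad \tfrac12(\pm\alpha_3\pm\alpha_5\pm\alpha_7\pm\gamma'),\quad \tfrac12(\pm\alpha_2\pm\alpha_3\pm\gamma\pm\gamma'). \]
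The Coxeter element of $Y$ permutes the odd rays cyclically, and also the even ones.

Let $n=18$. The first family projects into $\R\zeta^n$ and at most four of its members project to $0$. So there are at least $10$ roots over each even ray and $3$ over each odd ray, or $234$ in total. A further root with non-zero image would have an orbit of length at least $18$, so the remaining $6$ roots project to $0$.

Let $n=10$. The images of $\alpha_2,\alpha_3,\alpha_5,\alpha_7$ are in the ratio $\tau:\tau:\tau+1:1$, where $\tau$ is the golden ratio. So $4+6+6+4=20$ of the roots listed lie over ray $n$, while $\pm\gamma,\pm\gamma'$ and $4+4+8$ others project to $0$. As $10(20+2)+20=240$, this accounts for all roots.

In both cases \ref{lem:ex} applies. For $K=\mathbb F_p$, the orders of $U_1$ and $U_n$ are $p^3$ and $p^{10}$ if $n=18$, and they are $p^2$ and $p^{20}$ if $n=10$.

Suppose that the grading is the folding of a $\Psi$-grading with $\Psi$ crystallographic. Then $U_1$ and $U_n$ are direct products of the simple root groups in the two parts of a root base. For Coxeter number $18$, the parts of $A_{17}$, $B_9$ or $C_9$, $D_{10}$ and $E_7$ have sizes $(8,9)$, $(4,5)$, $(4,6)$ and $(3,4)$. So $\Psi=E_7$ with root groups of order $p$, and $|U_n|=p^4$, which is false. For Coxeter number $10$, the parts of $A_9$, $B_5$ or $C_5$ and $D_6$ have sizes $(4,5)$, $(2,3)$ and $(2,4)$, and the same count leaves only $B_5$ and $C_5$. There the first four simple root groups have order $p$ and the second commutes with the fifth. Hence some non-trivial element of $U_1$ has at most $p^2$ conjugates under $U_n$.

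On the other hand, let $1\ne u\in U_1=X_{\alpha_4}X_{\alpha_6}$. If $u\notin X_{\alpha_6}$, conjugation by $X_{\alpha_2}X_{\alpha_3}X_{\alpha_5}$ produces $p^3$ different elements, by the Chevalley commutator formula. If $u\in X_{\alpha_6}$, the same holds for $X_{\alpha_5}X_{\alpha_7}X_\beta$ with $\beta=\frac12(\alpha_2+\alpha_5+\alpha_7+\gamma)$. This is a contradiction.
\end{proof}

\section{The action of Weyl elements}\label{sec:weyl}

\begin{notation}
From now on, $n=2m+1\ge7$, and $(U_i)$ is an $I_2(n)$-grading of a group $G$ with a crystallographic refinement $(V_\omega)$. These assumptions are preserved by the relabellings $i\mapsto i+1$ and $i\mapsto-i$. We will therefore use rotated and reflected versions of all statements freely.

A \emph{degree} is a set $\Q_{>0}\omega$ with $\omega\in\Omega$. We name a degree by any of its elements and put $H_\omega=\gen{V_{r\omega}\mid r\in\Q_{>0}}$. A \emph{homogeneous element} is an element of some $H_\omega$, considered together with the degree $\omega$. It inherits the ray and the direction of $\omega$.
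\end{notation}

\begin{lemma}\label{lem:hom}
Let $\omega,\omega'$ have different directions. Then $\Q_{>0}\omega+\Q_{>0}\omega'$ contains at most one degree $\omega''$. If there is none, $H_\omega$ and $H_{\omega'}$ commute. Otherwise, both commute with $H_{\omega''}$, and the commutator is a bimultiplicative map $H_\omega\times H_{\omega'}\to H_{\omega''}$. Moreover, every $H_\omega$ is abelian.
\end{lemma}
\begin{proof}
By~\ref{lem:three}, there is at most one $\omega''$, and no degree lies in the open rational cone spanned by $\omega''$ and $\omega$ or by $\omega''$ and $\omega'$. So the assertions on commutators follow from~\ref{def:ref}. For $g\in H_{\omega'}$, the homomorphism $[\,\cdot\,,g]$ takes values in the centre of $\gen{H_\omega,H_{\omega'}}$ and therefore kills $[H_\omega,H_\omega]$. If $\omega$ lies on ray $1$, this shows that $[H_\omega,H_\omega]$ commutes with $U_n$, so it is trivial by~\ref{lem:weyl}.
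\end{proof}

\begin{definition}
Let $0<|q-p|<n$. A \emph{commutator of type $(p,q)$} is a non-trivial element $[x,y]$ with $x,y$ homogeneous on rays $p,q$. It is homogeneous, with the degree given by~\ref{lem:hom}, and its \emph{level} is $\|q-p\|$. Since $[y,x]=[x^{-1},y]$, the order of $p$ and $q$ does not matter. The degrees of $x$, $y$ and $[x,y]$ are represented by a triangle.
\end{definition}

\begin{notation}
For $h>0$ and $0<j<n$, put $N_j=H_{h(c_j+\I)}\le U_j$. The \emph{string} of height $h$ is the group $N=N_1\cdots N_{n-1}$. The rational plane spanned by the degrees of $N_j$ and $N_k$, for $j\ne k$, contains the directions $0,j,k$ and hence no others. So $N$ is abelian, and it is the direct sum of the $N_j$. We write it additively.

For homogeneous $x,x',x_r,\ldots\in U_0$, capital letters $X,X',X_r,\ldots$ denote the maps $u\mapsto uX=[u,x]$ on $N$. By~\ref{lem:hom}, either $N_jX=0$, or $N_jX\le N_t$ for some $t<j$ and $x$ has degree $h(c_t-c_j)$. Thus $x$ acts on $N$ as $1+X$, and $X^2=0$. Likewise, $U_n$ normalises $N$. Hence every Weyl element $w\in U_nU_0U_n$ satisfies $N_j^w=N_{n-j}$. In other words, $w$ permutes the groups $H_\omega$ with $\omega\notin\R$ according to its reflection.
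\end{notation}

\begin{lemma}\label{lem:mirror}
Let $u\in N_j$ and $uX\in N_t$. If $uXX'$ and $uX'$ are both non-zero, then $uX'\in N_{n-t}$ and $uXX'\in N_{n-j}$.
\end{lemma}
\begin{proof}
Let $uX'\in N_s$ and $uXX'\in N_l$. Both $h(c_s-c_j)$ and $h(c_l-c_t)$ represent the degree of $x'$. As $l<t<j$, \ref{lem:cot} gives $\{l,t\}=\{n-j,n-s\}$, and $s<j$ implies $l=n-j$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $w$ be as in~\ref{lem:weyl}, and let $S=S^{-1}$ be a set of homogeneous generators of $U_0$.
\begin{enumerate}[(a)]
\item If $u\in N_j$ commutes with $U_n$, then $u^w$ is a sum of elements $uX_1\cdots X_r\in N_{n-j}$ with $r\ge1$ and $x_1,\dots,x_r\in S$.
\item If $j\le m$, then $N_j$ is generated by commutators $uX\in N_j$ with $u\in N_q$ and $q>j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $b$ acts as a product of operators $1+X$ with $x\in S$, so (a) follows from~\ref{lem:weyl}. For (b), let $v\in N_j$. Then $u=v^{w^{-1}a}$ lies in $N_{n-j}+\dots+N_{n-1}$, where $n-j>j$, and the $j$-th component of $u^b=v^{c^{-1}}$ is $v$.
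\end{proof}

\begin{lemma}\label{lem:depth}
Let $S$ be the set of commutators of type $(-1,j)$, for any $j>0$, which lie in $U_0$. For $x\in S$, let $\delta(x)$ be the least possible $j$. Then $S$ generates $U_0$. For $x,x'\in S$, either $[x,x']=1$, or $[x,x']\in S$ and $\delta([x,x'])<\min(\delta(x),\delta(x'))$. In particular, $U_0$ is nilpotent.
\end{lemma}
\begin{proof}
The first claim is a rotated case of \ref{lem:span}(b). Let $x=[y,u]$ with $y$ on ray $-1$ and $u$ on ray $\delta(x)$, and put $u'=[u,x']$. Since $x'$ commutes with $y$,
\[ x^{x'}=[y,uu']=[y,u']\,x^{u'}. \]
Reducing modulo $U_{[1,n-1]}$, we see that $[x',x^{-1}]=x^{x'}x^{-1}$ is trivial or equal to $[y,u']$. Here $u'$ lies on a ray smaller than $\delta(x)$. As $S$ and $\delta$ are invariant under inversion, the claim follows by symmetry in $x$ and $x'$.
\end{proof}

The next proposition gives us a choice of generators, which we will use to stay away from degenerate configurations.

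\begin{prop}\label{prop:choice}
Let $T\subseteq\{2,\dots,n-1\}$ contain $n-1$ and at least one of $k$, $n-k$ for each $k\in\{2,\dots,m\}$. If $\omega$ lies on ray $j$, then $H_\omega$ is generated by the commutators of degree $\omega$ and types $(j-1,j-1+t)$ with $t\in T$. The same holds for the types $(j+1,j+1-t)$.
\end{prop}
\begin{proof}
By symmetry, we need only prove the first claim for $j=1$. Thus $H_\omega=N_1$ for a string $N$. Let $K\le N_1$ be generated by the commutators in question, and suppose that $K\ne N_1$. Take $S$ from~\ref{lem:depth}. Since $N_{n-1}$ commutes with $U_n$, \ref{lem:span}(a) provides $e\in N_{n-1}$ and $x_1,\dots,x_r\in S$ with
\[ eX_1\cdots X_r\in N_1\setminus K. \]
Here $2\le r\le n-2$. Choose these data so that $\sum3^{-\delta(x_i)}$ is maximal. With $z=[x_1,x_2]$, we have
\[ X_1X_2-X_2X_1=(1+X_2)(1+X_1)Z. \]
If $z\ne1$, then $3^{-\delta(z)}>3^{-\delta(x_1)}+3^{-\delta(x_2)}$. So by maximality, the first component of $e(X_1X_2-X_2X_1)X_3\cdots X_r$ lies in $K$. It follows that $eX_2X_1X_3\cdots X_r$ also belongs to $N_1\setminus K$.

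In particular, $eX_2\ne0$. By~\ref{lem:mirror}, $eX_1X_2\in N_1$, so that $r=2$, and $eX_1\in N_t$, $eX_2\in N_{n-t}$ for some $t\in\{2,\dots,n-2\}$. One of $t$, $n-t$ is in $T$. Hence one of $eX_1X_2$, $eX_2X_1$ is in $K$, a contradiction.
\end{proof}

\section{Double commutators}\label{sec:double}

The first assertion below does not require $x,y,g$ to lie in a common unipotent subgroup. This will be essential in Section~\ref{sec:dec}.

\begin{prop}\label{prop:double}
Let $x,y,g$ be homogeneous with directions $i,j,k$, where $i\ne j$. Suppose that $v=[x,y]$ has direction $d\ne k$ and that $u=[v,g]$ is non-trivial with direction $l$. Assume that $\{i,j\}\cap\{k,l\}=\emptyset$.
\begin{enumerate}[(a)]
\item We have $\|k-l\|=\|i-j\|$.
\item If the rays of $x,y,g$ lie in an open half-plane, then $u=[[x,g],y]\,[x,[y,g]]$. If the first factor is non-trivial, $[x,g]$ has direction $j+k-d$. If the second is non-trivial, $[y,g]$ has direction $i+k-d$.
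\end{enumerate}
\end{prop}
\begin{proof}
Let $E$ be the $\Q$-span of the degrees of $x,y,g$. It contains five directions, so $\dim E=3$ by~\ref{lem:three}.

\emph{Case 1: $E$ contains two $\Q$-independent vectors of $\Omega$ with the same direction.} They span a plane $E_0$, which meets every other plane in $E$ non-trivially. By~\ref{lem:three}, every triangle in $E$ has a side in $E_0$. The triangles of $[x,y]$ and $[v,g]$ have only the direction $d$ in common, so this is the direction of $E_0$.

We may assume that $v$ lies on ray $0$, that $g$ lies in the upper half-plane and, after interchanging $x$ and $y$ if necessary, that $x$ does too. Then $x,y,g,u$ lie on rays $i,j-n,k,l$ with $0<i<j<n$ and $0<l<k<n$. The two triangles show that a representative of the degree of $v$ equals both $h(c_i-c_j)$ and $h'(c_l-c_k)$, where $h,h'$ are imaginary parts of vectors in $E$. Since $\dim E/E_0=1$, the ratio $h'/h$ is rational. Now \ref{lem:cot} gives $k=n-i$ and $l=n-j$, which proves (a).

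The elements $x$ and $g$ lie in one string, so they commute. Hence $y'=[y,g]$ is non-trivial, and its direction must be $0=i+k-d$. Under the hypothesis of (b), $y'$ lies on ray $0$. Then $uv=v^g=[x,y']\,v^{y'}$ with $v^{y'}\in U_0$, and so $u=[x,y']$ by~\ref{rem:unique}.

\emph{Case 2: There are no such vectors.} Let $C$ be the set of degrees in the closed rational cone spanned by the degrees of $x,y,g$. Different members of $C$ have different directions. Thus $C$ is finite, and every iterated commutator of $x,y,g$ is trivial or homogeneous with degree in $C$.

The group $P=\gen{x,y,g}$ is nilpotent. Indeed, a convex subset of $C$ with more than one element has two extremal degrees. Omitting either of them leaves a convex subset whose groups $H_\omega$ generate a normal subgroup. So the claim follows by induction from Fitting's theorem and~\ref{lem:hom}. Let $c\ge3$ be the class of $P$.

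We make the following observation.
\begin{itemize}
\item[$(*)$] Let $p_1,p_2,p_3$ be homogeneous with degrees in $C$, and let $[[p_1,p_2],p_3]$ and $[p_1,[p_2,p_3]]$ be non-trivial of the same degree. Then \ref{lem:quad} applies to suitable representatives $\xi,\eta,\gamma$ of the degrees of $p_1,p_2,p_3$, with $\xi+\eta$, $\eta+\gamma$ and $\xi+\eta+\gamma$ representing the degrees of the commutators.
\end{itemize}
To see this, note that the degrees of $p_1$, $p_2$ and $[p_1,p_2]$ are the only members of $C$ in their plane, and that the corresponding groups commute with $[p_1,p_2]$. So the degrees of $p_1,p_2,p_3$ are $\Q$-independent. It remains to write a representative of the common degree as $\xi+\eta+\gamma$.

Suppose that $c\ge4$. Then there is a non-trivial left-normed commutator $[[[p,g_1],g_2],g_3]$ of weight $c$ in $x,y,g$, with $g_1,g_2,g_3\in\{x,y,g\}$. By the Hall--Witt identity, the Jacobi identity holds exactly for the three elements $[p,g_1]$, $g_2$, $g_3$. By~\ref{rem:unique}, one of its other two terms is non-trivial of the same degree as our commutator. So $(*)$ shows that the degree of $[[p,g_1],g_2]$ has the same level in its two triangles.

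The Jacobi identity for $p,g_1,g_2$ holds after taking commutators with $g_3$. So one of its other terms, say $q$, has $[q,g_3]$ non-trivial of the same degree as our commutator. By~\ref{lem:three}, $q$ has the degree of $[[p,g_1],g_2]$. By $(*)$, the degree of $[p,g_1]$ also has the same level in its two triangles. Now \ref{lem:path} applies to representatives of the degrees of $p,g_1,g_2,g_3$. This is absurd, because they lie in a pointed cone of a three-dimensional space.

Hence $c=3$, and the formula in (b) is the Jacobi identity. By~\ref{rem:unique}, each non-trivial factor in it has the degree of $u$. All remaining assertions follow from $(*)$, with $x$ and $y$ interchanged for the first factor.
\end{proof}

\section{The root groups are abelian}\label{sec:abelian}

\begin{lemma}\label{lem:twostep}
Let $2\le j\le m+1$, and let $u\in N_j$ be a commutator of type $(j+1,p)$ with $p<0$ or $p=1$. Let $x,x'\in U_0$ be homogeneous. Then $uXX'=0$ if $p<0$, and $uXX'\in N_1$ if $p=1$.
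\end{lemma}
\begin{proof}
Otherwise $uX\in N_t$ and $0\ne uXX'\in N_l$ with $\max(p,0)<l<t<j$. Write $u=[a,b]$ with $a$ on ray $j+1$ and $b$ on ray $p$, where $p>j+1-n$. The directions $j+1,p$ differ from $0,t$, so \ref{prop:double}(b) applies to $a,b,x$.

The element $[b,x]$ is trivial or lies on a ray between $p$ and $0$, so it is not a non-trivial element of direction $(j+1)-j=1$. Therefore $uX=[a',b]$, where $a'=[a,x]$ has direction $p-j$. This commutator has level $\|j\|$, and $a'$ lies on a ray between $t$ and $j+1$. Hence the directions of $a'$ and $b$ differ from $0$ and $l$. By~\ref{prop:double}(a), $\|l\|=\|j\|$. So $l=n-j\ge m$, whereas $l\le j-2<m$.
\end{proof}

\begin{prop}\label{prop:abelian}
All root groups $U_i$ are abelian.
\end{prop}
\begin{proof}
Let $z=[x,x']$ with $x,x'\in U_0$ homogeneous. On any string, $z$ acts as $1$ plus an integral combination of products of at least two of the operators $X,X'$. Let $\varphi\colon U_{[1,n-1]}\to U_1$ send $u$ to the first component of $u^z$. This is a homomorphism. Put $D=\varphi(U_{[2,m+1]})$.

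We claim that $D\le[D,U_1]$. Let $2\le j\le m+1$. By~\ref{prop:choice}, $U_j$ is generated by commutators $u=[a,b]$ of types $(j+1,p)$ with $p\ne0$, since we may omit $j+1$ from $T$. (For $j=m+1$ this uses $m+2<n-1$.) If $j=m+1$, we can also avoid $p=1$ by omitting $m+1$. If $p<0$, then $\varphi(u)=1$ by~\ref{lem:twostep}. In the remaining cases, both $a$ and $b$ lie in $U_{[1,n-1]}$ and one of them lies in $U_{[2,m+1]}$, so $\varphi(u)\in[D,U_1]$. This proves the claim. Since $U_1$ is nilpotent, $D=1$.

Now take $T=\{m\}\cup\{m+2,\dots,n-1\}$. Then $U_m$ is generated by commutators $u$ of types $(m+1,p)$ with $p<0$ or $p=1$. By~\ref{lem:twostep}, $u^z=u\varphi(u)=u$. So $z$ commutes with $U_m$, and by symmetry with $U_{-m}$.

Let $w\in U_{-m}bU_{-m}$ be a Weyl element with $b\in U_{m+1}$. By~\ref{lem:weyl}, the component of $z^b$ on ray $1$ is $z^w$. On the other hand, $z^b=z\,(b^{-1})^z\,b$ lies in $zU_{[2,m+1]}$ because $\varphi(b)=1$. Hence $z=1$.
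\end{proof}

\begin{definition}
Let $1\le k\le m$. A homogeneous element $v$ is \emph{$k$-pure at $t$} if, for every homogeneous $g\in U_t$, the commutator $[v,g]$ is trivial or lies on a ray $s$ with $\|t-s\|=k$. We use this term only when ray $t$ is not opposite to the ray of $v$. By~\ref{lem:hom} and~\ref{prop:abelian}, the elements of $H_\omega$ which are $k$-pure at $t$ form a subgroup.
\end{definition}

Inside a half-plane, we can now drop the assumption on directions in~\ref{prop:double}(a).

\begin{prop}\label{prop:half}
Let $p<q$. A commutator of type $(p,q)$ and level $k$ is $k$-pure at every $t$ with $q-n<t<p+n$.
\end{prop}
\begin{proof}
Let $v=[x,y]$ be the commutator and let $u=[v,g]\ne1$ with $g$ homogeneous on ray $t$. The rays of $x,y,g$ lie in an open half-plane. By~\ref{prop:double}(a), we may assume that $g$ or $u$ lies on the ray of $x$ or $y$, say of $y$. Relabel the rays so that $y,v,x$ lie on rays $0,d,i$ with $0<d<i<n$. Then $k=\|i\|$, and $x,v$ lie in a string, of height $h$ say.

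Suppose that $g$ lies on ray $0$. It commutes with $y$, so $u=[[x,g],y]$ and $[x,g]\ne1$. By~\ref{lem:mirror}, $u$ lies on ray $n-i$, as required.

Suppose that $u$ lies on ray $0$. Then $g$ lies on a ray $j-n$ with $i<j<n$ and has degree $-h(c_j+\I)$. Hence $[x,g]\in U_0$, and so
\[ [x,g]=[x,g]^y=[xv,g^y]. \]
If $g^y=g$, this reads $[x,g]=[x,g]^vu$, and comparing components on ray $0$ gives $u=1$. So $[g,y]$ is non-trivial, and it lies on a ray $j'-n$ with $j<j'<n$. The degree of $y$ is now represented by $h(c_d-c_i)$ and by $h(c_j-c_{j'})$. By~\ref{lem:cot}, $j=n-i$, so $\|j\|=k$.
\end{proof}

\section{The decomposition of the root groups}\label{sec:dec}

\begin{notation}
For $1\le k\le m$, let $C^k_\omega\le H_\omega$ be generated by all commutators of degree $\omega$ and level $k$. Within this section, $\omega$ lies on ray $0$, we omit it from the notation, and we write $H=H_\omega$ additively.
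\end{notation}

\begin{lemma}\label{lem:sep}
Let $v\in H$ and $0<t<n$.
\begin{enumerate}[(a)]
\item Suppose that $v\ne0$ commutes with $U_t$. Then $t\le m$. If $v$ is $k$-pure at $t-n$, then $t\le k$.
\item Suppose that $v=v_1+\dots+v_m$, where $v_i\in H$ is $i$-pure at $t$ and $v$ is $k$-pure at $t$. Then each $v_i$ with $i\ne k$ commutes with $U_t$. If $t>m$, then $v=v_k$ and the other $v_i$ are zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Rotate so that $v\in N_{n-t}$ commutes with $U_n$. Then $t\le m$ by~\ref{lem:weyl}. By~\ref{lem:span}(a), some $vX_1\cdots X_r\in N_t$ is non-zero. So $vX_1\ne0$ lies on a ray $s$ with $t\le s<n-t$, and $k=\|s\|\ge t$.

(b) For homogeneous $g\in U_t$, the homomorphism $[\,\cdot\,,g]$ maps $H$ into a single root group $U_s$. It kills every $v_i$ with $i\ne\|t-s\|$, and it kills $v$ unless $k=\|t-s\|$. This gives the first claim, and the second follows from (a).
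\end{proof}

\begin{lemma}\label{lem:dec}
We have $H=C^1\oplus\dots\oplus C^m$, and $C^k$ is $k$-pure at every $t$ with $|t|\le n-2$.
\end{lemma}
\begin{proof}
Let $L^1\le C^1$ be generated by the commutators of degree $\omega$ and type $(-1,n-2)$. For $k\ge2$, define $L^k\le C^k$ in the same way with the type $(-1,k-1)$. By~\ref{prop:choice}, $H=L^1+\dots+L^m$. By~\ref{prop:half}, $L^k$ is $k$-pure for $0\le t\le n-2$, and also for $-m-1\le t<0$ if $k\ge2$.

\emph{Step 1: Levels $k\ge2$.} Let $v$ be a commutator of degree $\omega$, level $k\ge2$ and type $(p,q)$, where $p<0<q$. As $q-p\le n-2$, \ref{prop:half} shows that $v$ is $k$-pure at $-2$ and at one of $\pm(m+1)$. Write $v=\sum v_i$ with $v_i\in L^i$.

An element which is $i$-pure at $-2$ for some $i\ge2$ commutes with $U_{-2}$. This applies to $v,v_2,\dots,v_m$, so $v_1$ commutes with $U_{-2}$. Since $v_1$ is $1$-pure at $n-2$, \ref{lem:sep}(a) gives $v_1=0$. Then \ref{lem:sep}(b) gives $v=v_k$. Hence $C^k=L^k$ is $k$-pure for $0\le t\le n-2$. The definition of $C^k$ is symmetric, so the same holds for $2-n\le t\le0$.

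\emph{Step 2: The type $(-m,m)$.} Let $A\le C^1$ be generated by the commutators of degree $\omega$ and type $(-m,m)$. Let $v$ be one of them, and again write $v=\sum v_i$ with $v_i\in L^i$. Since $v$ is $1$-pure at $m$, the elements $v_2,\dots,v_m$ commute with $U_m$. By~\ref{lem:sep}(a), $v_i=0$ for $2\le i<m$.

If $v_m\ne0$, then $[v_m,g]\ne1$ for some homogeneous $g\in U_{m+2}$, by~\ref{lem:sep}(a). As $m+2\le n-2$, purity shows that $[v,g]=[v_m,g]$ and that it lies on ray $1$ or $2$. The directions $m$ and $m+1$ of the factors of $v$ differ from $1$, $2$ and $m+2$, since $m\ge3$. So \ref{prop:double}(a) gives $m=1$, which is false. Thus $A\le L^1$. By symmetry, $A$ is $1$-pure for all $|t|\le n-2$.

\emph{Step 3: Level $1$.} By~\ref{lem:span}(b), $H$ is generated by commutators of types $(-m,q)$ with $0<q\le m$. Hence $H=A+C^2+\dots+C^m$. A commutator of degree $\omega$ and level $1$ whose type is not $(-m,m)$ is $1$-pure at one of $\pm(m+1)$, so it lies in $A$ by~\ref{lem:sep}(b). Thus $C^1=A$. The sum is direct by~\ref{lem:sep}(b) with $v=0$.
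\end{proof}

\begin{rem}\label{rem:gens}
By~\ref{lem:dec} and~\ref{lem:sep}(b), $C^k$ is exactly the set of elements of $H$ which are $k$-pure at $m+1$, and likewise for $-m-1$. Comparing the direct sum with~\ref{prop:choice}, we also see that $C^k$ is generated by commutators whose factors have directions $1$ and $1+k$. If $k\ge2$, it is generated as well by commutators whose factors have directions $1$ and $1-k$.
\end{rem}

\begin{prop}\label{prop:pure}
The group $C^k$ is $k$-pure at every $t$ with $|t|<n$.
\end{prop}
\begin{proof}
By symmetry, only $t=n-1$ remains. Let $v\in C^k$, let $g\in U_{n-1}$ be homogeneous and let $u=[v,g]\ne1$ lie on ray $s$. We have to show that $\|s+1\|=k$.

First let $s\le n-4$. The commutator $u$ has level $1$. By the rotated versions of \ref{lem:dec} and~\ref{lem:sep}(a), there is a homogeneous $g'\in U_{n-2}$ such that $[u,g']$ is non-trivial, and it lies on ray $n-3$. Apply \ref{prop:double}(b) to $v,g,g'$. Since $[g,g']=1$, we find that $[v,g']$ is non-trivial with direction $-3-s$. As $v$ is $k$-pure at $n-2$, this gives $k=\|s+1\|$.

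Now let $s\ge n-3$, so that $s\ge4$. The set $\{-1,s\}\subset\Z/n\Z$ contains neither $1$ nor $2$. It differs from $\{1+k,1-k\}$ because $s\ne3$. By~\ref{rem:gens}, we may therefore assume that $v$ is a commutator of level $k$ whose factors have directions outside $\{-1,s\}$. Then \ref{prop:double}(a) applies.
\end{proof}

\section{Gradings with a refinement arise from foldings}\label{sec:main}

\begin{definition}\label{def:X}
For distinct $a,b\in\Z/n\Z$, let $X_{ab}$ be generated by the groups $C_\omega^{\|a-b\|}$, where $\omega$ runs through the ray of $\beta_{ab}$.
\end{definition}

Each ray contains exactly one chord $\beta_{ab}$ for each value of $\|a-b\|$. So by~\ref{lem:dec}, each $U_i$ is the product of the $m$ groups $X_{ab}$ on its ray.

\begin{lemma}\label{lem:rel}
We have $[X_{ab},X_{bc}]\le X_{ac}$ for $a\ne c$, and $[X_{ab},X_{cd}]=1$ for $b\ne c$, $a\ne d$. Moreover, $X_{ab}$ is generated by the groups $[X_{ae},X_{eb}]$ with $e\ne a,b$.
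\end{lemma}
\begin{proof}
Assume first that $a+b\ne c+d$. Let $v\in X_{ab}$ and $g\in X_{cd}$ lie in groups of the form $C^k_\omega$ from~\ref{def:X}, and let $u=[v,g]\ne1$ have direction $s$. By~\ref{prop:pure}, applied to $v$ and to $g$, we can write $\{a,b\}=\{a',b'\}$ and $\{c,d\}=\{c',d'\}$ so that
\[ s=(c'+d')+(a'-b')=(a'+b')+(d'-c'). \]
Then $b'=c'$ and $s=a'+d'$, and $u$ has level $\|a'-d'\|$. Up to sign, $\beta_{a'd'}$ is the sum or the difference of $\beta_{ab}$ and $\beta_{cd}$. It must be the sum, because the ray of $u$ lies between those of $v$ and $g$. So either $b=c$ and $u\in X_{ad}$, or $a=d$ and $u\in X_{cb}$.

This proves the second relation for chords of different directions. In particular, $X_{ac}$ commutes with $X_{ab}$ and $X_{bc}$, and the first relation follows. The last claim follows by decomposing the factors of the commutators which generate $X_{ab}$ according to~\ref{lem:dec}.

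It remains to treat $a+b=c+d$. By~\ref{prop:abelian}, we may assume that $\{a,b\}$ and $\{c,d\}$ are disjoint. Then $\|a-b\|\ne\|c-d\|$, so we may assume that $\|a-b\|\ge2$. The two generating sets in~\ref{rem:gens} show that $X_{ab}=[X_{ae},X_{eb}]$ both for $e=a+1$ and for $e=b+1$. As $a+b+2\ne c+d$, one of these values of $e$ is not in $\{c,d\}$. For this $e$, the group $X_{cd}$ commutes with $X_{ae}$ and $X_{eb}$ by the first part, and hence with $X_{ab}$.
\end{proof}

Writing one of two opposite groups as a commutator, as in the last step, is also the method of \cite[Section~10]{BW}.

\begin{lemma}\label{lem:fineweyl}
For $p\ne q$, there is $w_{pq}\in X_{qp}X_{pq}X_{qp}$ which permutes the groups $X_{ab}$ according to the transposition $(p\ q)$.
\end{lemma}
\begin{proof}
Let $w$ be a Weyl element for the ray of $\beta_{pq}$, and put $\bar a=p+q-a$. The corresponding reflection sends $\beta_{ab}$ to $\beta_{\bar a\bar b}$. We know from Section~\ref{sec:weyl} that $w$ permutes the groups $H_\omega$ of direction other than $p+q$ according to this reflection. At least one of the two rays which characterise $C^k_\omega$ in~\ref{rem:gens} has a direction other than $p+q$. Hence $X_{ab}^w=X_{\bar a\bar b}$ whenever $a+b\ne p+q$.

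By~\ref{lem:rel}, the $m$ groups $\gen{X_{a\bar a},X_{\bar aa}}$ commute pairwise. So $w=w_{pq}w'=w'w_{pq}$, where $w_{pq}\in X_{qp}X_{pq}X_{qp}$ and $w'$ lies in the product of the other $m-1$ groups. Let $e\ne p,q$. Then $w_{pq}$ normalises $X_{pe}X_{qe}$, and $w'$ normalises $X_{qe}X_{q\bar e}$. Therefore
\[ X_{pe}^{w_{pq}}=X_{q\bar e}^{w'^{-1}}\le X_{pe}X_{qe}\cap X_{qe}X_{q\bar e}=X_{qe}, \]
where the last equation is clear for $e=\bar e$ and follows from~\ref{rem:unique} otherwise. The groups $X_{qe}$, $X_{ep}$ and $X_{eq}$ are treated in the same way. By the last claim of~\ref{lem:rel}, $w_{pq}$ then maps $X_{pq}$ into $X_{qp}$ and conversely. It centralises all other $X_{ab}$. The same arguments apply to $w^{-1}$ and $w_{pq}^{-1}$, so all these inclusions are equalities.
\end{proof}

We have now assembled everything that is needed for our main result.

\begin{theorem}\label{thm:main}
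Let $n=2m+1\ge7$ and let $(U_i)$ be an $I_2(n)$-grading of a group $G$. The following are equivalent.
\begin{enumerate}[(i)]
\item The grading has a crystallographic refinement.
\item It is the folding of an $A_{n-1}$-grading $(X_{ab})$ of $G$.
\end{enumerate}
The $A_{n-1}$-grading is then unique: if $\beta_{ab}$ lies on ray $i$ and $k=\|a-b\|$, then
\[ X_{ab}=\{v\in U_i\mid [v,U_{i+m+1}]\subseteq U_{i+m+1-k}\}. \]
\end{theorem}
\begin{proof}
If (ii) holds, put $V_{\beta_{ab}}=X_{ab}$ and let all other $V_\omega$ be trivial. Conversely, assume (i) and define the $X_{ab}$ by~\ref{def:X}. They generate $G$, and their folding is $(U_i)$. Axioms (ii) and (iii) of~\ref{def:rgg} hold by \ref{lem:rel} and~\ref{lem:fineweyl}. In particular, the $X_{ab}$ are conjugate and hence all non-trivial. The roots over the rays $1,\dots,n$ form a positive system of $A_{n-1}$, for which axiom (iv) is inherited from $(U_i)$.

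For the formula, let $(X_{ab})$ be any $A_{n-1}$-grading with folding $(U_i)$, and let $i=0$. Write $v\in U_0$ as $v_1\cdots v_m$, where $v_l$ lies in the group $X_{ab}$ on ray $0$ with $\|a-b\|=l$. If the root of $v_l$ and a root over ray $m+1$ add up to a root, then the sum lies over a ray $s$ with $0<s\le m$ and $\|m+1-s\|=l$. So $s=m+1-l$. This sum is a root $e_c-e_d$ with $\|c-d\|=m$. It cannot be added to a further root over ray $0$ or $m+1$, because the result would lie at a distance of at least $m$ rays from that root.

Hence for $g\in U_{m+1}$ we have $[v,g]=[v_1,g]\cdots[v_m,g]$ with $[v_l,g]\in U_{m+1-l}$. By~\ref{lem:weyl}, $v_l$ commutes with $U_{m+1}$ only if $v_l=1$. The formula now follows from~\ref{rem:unique}.
\end{proof}

\begin{cor}\label{cor:ring}
Let $n=2m+1\ge7$ and let $G$ have an $I_2(n)$-grading with a crystallographic refinement. Then there are a ring $R$ and a surjective homomorphism $\mathrm{St}_n(R)\to G$ which maps each folded root group $R^m$ of $\mathrm{St}_n(R)$ isomorphically onto the corresponding root group of $G$. Every non-zero ring arises in this way.
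\end{cor}
\begin{proof}
We use the coordinatisation theorem for type $A$ in rank at least $3$ (\cite{Shi}, \cite[Chapter~5]{Wie}, \cite[Section~5]{Vor}). For every $A_{n-1}$-grading $(X_{ab})$, it provides a ring $R$ and isomorphisms $x_{ab}\colon(R,+)\to X_{ab}$ with $[x_{ab}(r),x_{bc}(s)]=x_{ac}(rs)$ for distinct $a,b,c$. Applied to the grading in~\ref{thm:main}, this gives the homomorphism. The product of the groups $X_{ab}$ on a ray is direct, by the last paragraph of the preceding proof. Existence follows from~\ref{lem:ex}.
\end{proof}

\end{document}
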